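\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\KL}{KL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Long-time reverse transportation inequalities for non-convex Langevin dynamics via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the reverse transportation inequalities of Lu and Wang for Langevin dynamics whose drift is dissipative only at large distances. One application of the maximum principle, to the Gaussian quantile of the semigroup, covers the Kullback--Leibler divergence and all R\'enyi divergences of higher order. No coupled process or change of measure is needed. The resulting bound is also stronger: it is quadratic in the initial distance and linear in the R\'enyi order.
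\end{abstract}

\section{Introduction}

Let $P_t$ be the Markov semigroup of the overdamped Langevin equation in $\mathbb{R}^d$,
\begin{equation}\label{eq:sde}
dX_t=-\nabla U(X_t)\,dt+\sqrt2\,dB_t ,
\end{equation}
and write $\delta_xP_t$ for the law at time $t$ of the solution issued from $x$. For potentials that are strongly convex only at large distances, Lu and Wang \cite[Theorems 3.1 and 3.2]{LW} showed that the Kullback--Leibler (KL) and R\'enyi divergences between $\delta_xP_T$ and $\delta_{x'}P_T$ decay exponentially in $T$, with dimension-free constants. We derive both theorems, constants included, from the single inequality
\begin{equation}\label{eq:intro}
\mathcal R_q(\delta_xP_T\,\Vert\,\delta_{x'}P_T)\le \frac q2\,K(T)\,|x-x'|^2,\qquad q\ge1,\quad T>0 .
\end{equation}
The explicit factor $K(T)$, given in \eqref{eq:K}, behaves like $1/(2T)$ for small $T$ and decays exponentially for large $T$. Here, for probability measures $\mu_1\ll\mu_2$ with density $\rho=d\mu_1/d\mu_2$,
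\[
\mathcal R_q(\mu_1\,\Vert\,\mu_2)=\frac1{q-1}\log\int\rho^q\,d\mu_2\quad(q>1),\qquad
\mathcal R_1(\mu_1\,\Vert\,\mu_2)=\KL(\mu_1\,\Vert\,\mu_2)=\int\log\rho\,d\mu_1 ,
\]
and the divergences are infinite when there is no density.

The idea is to estimate the Lipschitz constant of $\Phi^{-1}(P_t\varphi)$, where $\Phi$ is the standard normal distribution function and $0<\varphi<1$. This function solves the Kolmogorov equation with one extra cubic term, whose sign is favorable for the maximum principle. A Lipschitz bound uniform in $\varphi$ says that $\delta_xP_T$ and $\delta_{x'}P_T$ are at least as hard to tell apart as two Gaussians on the line, and the right-hand side of \eqref{eq:intro} is the divergence between those Gaussians.

\paragraph{Literature review.}
Under a lower curvature bound, reverse transportation inequalities and the dual Harnack inequalities have been proved by semigroup interpolation \cite{W97} and by coupling with a change of measure \cite{ATW,AC}. These bounds decay exponentially only when the curvature is positive. The closest work to ours, \cite{LW}, removes that restriction. Its proof builds an auxiliary process with partly reflected noise and an added drift, bounds the distance to it both almost surely and in mean, and applies Girsanov's theorem. The KL bound uses a singular control, and the R\'enyi bound uses a second coupling with two phases. Habring and Nagler \cite{HN} recently carried the two-phase scheme over to the underdamped equation. In both papers the bound is of first order in the initial distance when that distance is small. The usual route to a quadratic bound goes through Wasserstein-$2$ contraction, which is known only under further hypotheses; see \cite{M}.

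Our ingredients come from earlier work. Under a lower curvature bound, the Lipschitz estimate for $\Phi^{-1}(P_t\varphi)$ follows from the reverse isoperimetric inequality of Bakry and Ledoux \cite{BL}, and Bakry, Gentil and Ledoux \cite[Section 2]{BGL} showed that it implies the Harnack inequalities. Lemma \ref{lem:gauss} is a form of that implication. It is also an instance of Blackwell's comparison of experiments, familiar from Gaussian differential privacy \cite{DRS}. The two-point maximum principle is the method of Ishii and Lions \cite{IL}. It is developed as an analytic counterpart of reflection coupling \cite{LR} in \cite{PP,P}, and is used for comparison with one-dimensional solutions in \cite{ACl,AX}. Our concave Lyapunov function is of the type used by Eberle \cite{E}. What we add is the observation that the two-point method applies to $\Phi^{-1}(P_t\varphi)$ with such a function, and then gives smoothing and decay in the same computation.

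\paragraph{Main contributions.}
\begin{itemize}
\item We prove the KL and R\'enyi theorems of \cite{LW} by one calculus argument at a maximum point. Apart from basic measure theory and well-posedness of \eqref{eq:sde}, the only input is the backward Kolmogorov equation for a smooth drift.
\item We obtain the dependence $|x-x'|^2$, which answers the question in \cite[Remark 3.2]{LW}. The long-time prefactor is linear in $q$, whereas in \cite{LW} it is exponential in $q^2$.
\end{itemize}

\paragraph{Organization of the paper.}
Section \ref{sec:construction} contains the whole argument. Section \ref{sec:main} reads off the divergence bounds and the Harnack inequalities, and Section \ref{sec:conclusion} comments on extensions. Appendix \ref{app} checks that our R\'enyi bound implies the one in \cite{LW}.

\section{Construction of the comparison function}\label{sec:construction}

\subsection{Basic assumptions}

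We write $b=-\nabla U$ and work under the hypothesis of \cite{LW}.

\begin{assumption}\label{ass}
For some constants $R>0$ and $L\ge m>0$,
\begin{equation}\label{eq:kappa}
(x-y)\cdot\big(b(x)-b(y)\big)\le\kappa(|x-y|)\,|x-y|^2\quad\text{for all }x,y\in\mathbb R^d,\qquad
\kappa(r):=\begin{cases}L,&r<R,\\-m,&r\ge R.\end{cases}
\end{equation}
\end{assumption}

The differentiable function $U+\frac L2|\cdot|^2$ is convex, so $b$ is continuous. It therefore makes no difference that \cite{LW} puts $r=R$ in the first case. The process $X-\sqrt2B$ solves an ordinary differential equation with a continuous, one-sided Lipschitz field, so \eqref{eq:sde} has a unique global solution. Taking $y=0$ in \eqref{eq:kappa} shows that $x\cdot b(x)$ is bounded above. We set
\begin{equation}\label{eq:constants}
C_1:=e^{R^2(L+m)/4},\qquad \lambda:=\frac{m}{\sqrt{C_1}},\qquad \nu:=\frac{m}{2C_1}.
\end{equation}
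The constants $C_1$ and $\nu$ are those of \cite{LW}, and $\lambda\ge2\nu$.

\subsection{Gaussian quantile of the semigroup}

Let $\mathcal C$ be the set of continuous functions on $\mathbb R^d$ with $0<\inf\varphi\le\sup\varphi<1$. Suppose that $b$ is smooth and $\varphi\in\mathcal C$. It is classical that $u(t,x)=P_t\varphi(x)$ is continuous on $[0,\infty)\times\mathbb R^d$, is of class $C^{1,2}$ for $t>0$, and solves $\partial_tu=\Delta u+b\cdot\nabla u$; see \cite[Chapter 2]{LB}. Since $\Phi''(z)=-z\Phi'(z)$, the bounded function $w:=\Phi^{-1}(u)$ solves
\begin{equation}\label{eq:w}
\partial_tw=\Delta w+b\cdot\nabla w-w\,|\nabla w|^2 .
\end{equation}

\subsection{Choice of Lyapunov function}

We shall compare $w(t,x)-w(t,y)$ with a product $h(t)f(|x-y|)$. The function $f$ and an associated rate $\alpha$ are either of the pairs
\begin{equation}\label{eq:pairs}
\text{(i)}\quad f(r)=\int_0^r e^{\frac{L+m}{8}(R^2-s^2)_+}\,ds,\quad\alpha=\lambda;
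\qquad\qquad
\text{(ii)}\quad f(r)=r,\quad\alpha=-L .
\end{equation}
The first gives the decay, and the second only improves the constant for small times. With $f''$ denoting the right derivative of $f'$, both satisfy
\begin{equation}\label{eq:f}
f(0)=0,\qquad f'\ge1,\qquad 4f''(r)+\kappa(r)\,rf'(r)\le-\alpha f(r).
\end{equation}
For (ii) this is $\kappa\le L$. For (i) we have $f(r)\le\sqrt{C_1}\,r$, and so $4f''+\kappa rf'=-mrf'\le-mr\le-\lambda f$. The time factor is
\begin{equation}\label{eq:h}
h(t):=\Big(\frac{\alpha}{e^{2\alpha t}-1}\Big)^{1/2},\qquad\text{which solves}\qquad h'=-\alpha h-h^3 .
\end{equation}
It is positive and decreasing, and $h(t)\to\infty$ as $t\to0$.

\subsection{Two comparison results}

The following proposition is the main step.

\begin{proposition}\label{prop}
Let Assumption \ref{ass} hold and let $(f,\alpha)$ be either pair in \eqref{eq:pairs}. For all $\varphi\in\mathcal C$, $T>0$ and $x,y\in\mathbb R^d$,
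\begin{equation}\label{eq:lip}
\Phi^{-1}\big(P_T\varphi(x)\big)-\Phi^{-1}\big(P_T\varphi(y)\big)\le h(T)\,f(|x-y|).
\end{equation}
\end{proposition}

\begin{proof}
First let $b$ be smooth, and suppose that \eqref{eq:lip} fails. Then there is $\gamma>0$ such that, for all small $\epsilon>0$, the function
\[
G(t,x,y):=w(t,x)-w(t,y)-h(t)f(|x-y|)-\frac\epsilon2\big(|x|^2+|y|^2\big)
\]
exceeds $\gamma$ somewhere in $(0,T]\times\mathbb R^d\times\mathbb R^d$. On the set $\{G\ge\gamma\}$,
\begin{equation}\label{eq:level}
\epsilon\big(|x|^2+|y|^2\big)\le4\|w\|_\infty,\qquad
\gamma+h(t)f(|x-y|)\le w(t,x)-w(t,y)\le2\|w\|_\infty .
\end{equation}
Thus the set is bounded. Since $w$ is uniformly continuous on bounded sets, $|x-y|$ stays away from $0$ on it. Hence $h(t)$ is bounded on it, and $t$ also stays away from $0$. The set is therefore compact, and $G$ has a maximum point $(t,x,y)$ with $t>0$ and $r:=|x-y|>0$.

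From now on we omit the argument $t$, and $C$ denotes constants independent of $\epsilon$. Choose an orthonormal basis $v_1,\dots,v_d$ with $v_1=(x-y)/r$, and put $p:=hf'(r)\ge h\ge h(T)$. The first-order conditions are
\begin{equation}\label{eq:first}
\partial_tw(x)-\partial_tw(y)\ge h'f(r),\qquad \nabla w(x)=pv_1+\epsilon x,\qquad\nabla w(y)=pv_1-\epsilon y .
\end{equation}
We compare each of the three terms on the right of \eqref{eq:w} at $x$ and at $y$.

\emph{Diffusion.} At $s=0^+$, the second derivative of $G$ is nonpositive along $(x+sv_1,y-sv_1)$, where the distance is $r+2s$. The same holds along $(x+sv_i,y+sv_i)$ for $i\ge2$, where the distance is constant. Adding these $d$ inequalities gives
\[
\Delta w(x)-\Delta w(y)\le4hf''(r)+2d\epsilon .
\]

\emph{Drift.} By \eqref{eq:first}, \eqref{eq:kappa} and the upper bound on $x\cdot b(x)$,
\begin{align*}
b(x)\cdot\nabla w(x)-b(y)\cdot\nabla w(y)
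&=p\,v_1\cdot\big(b(x)-b(y)\big)+\epsilon\big(x\cdot b(x)+y\cdot b(y)\big)\\
&\le h\,\kappa(r)\,rf'(r)+C\epsilon .
\end{align*}

\emph{Cubic term.} By \eqref{eq:level}, $|\epsilon x|+|\epsilon y|\le C\sqrt\epsilon$. As $p\ge h(T)$, both $|\nabla w(x)|^2$ and $|\nabla w(y)|^2$ lie within $C\sqrt\epsilon\,p^2$ of $p^2$. For small $\epsilon$, \eqref{eq:level} and $p\ge h$ then give
\[
w(x)|\nabla w(x)|^2-w(y)|\nabla w(y)|^2\ge\big(w(x)-w(y)-C\sqrt\epsilon\big)\,p^2\ge\Big(hf(r)+\frac\gamma2\Big)h^2 .
\]

Inserting the three estimates in \eqref{eq:w}, and using \eqref{eq:first} and \eqref{eq:f}, we obtain
\[
h'f(r)\le(-\alpha h-h^3)f(r)-\frac\gamma2\,h(T)^2+C\epsilon .
\]
By \eqref{eq:h} this says $\frac\gamma2h(T)^2\le C\epsilon$, which is false for small $\epsilon$.

For general $b$, let $b_n$ be its convolutions with standard mollifiers. They are averages of translates of $b$, so they satisfy \eqref{eq:kappa}, and they converge to $b$ locally uniformly. Let $X^n$ solve the equation with drift $b_n$, with the same starting point and Brownian motion as $X$. Then
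\[
\frac{d}{dt}|X^n_t-X_t|^2\le(2L+1)|X^n_t-X_t|^2+|b_n(X_t)-b(X_t)|^2 .
\]
The path of $X$ is bounded on $[0,T]$, so $X_T^n\to X_T$ almost surely by Gr\"onwall's inequality. Hence $\mathbb E\varphi(X^n_T)\to\mathbb E\varphi(X_T)$, and \eqref{eq:lip} passes to the limit.
\end{proof}

The next lemma turns \eqref{eq:lip} into a bound on divergences. It is known \cite{BGL,DRS}, and we include a proof.

\begin{lemma}\label{lem:gauss}
Let $\mu_1,\mu_2$ be probability measures on $\mathbb R^d$ and let $s\ge0$. If $\Phi^{-1}(\int\varphi\,d\mu_1)\le\Phi^{-1}(\int\varphi\,d\mu_2)+s$ for all $\varphi\in\mathcal C$, then $\mathcal R_q(\mu_1\,\Vert\,\mu_2)\le qs^2/2$ for all $q\ge1$.
\end{lemma}

\begin{proof}
The indicator of a Borel set $A$ is a limit in $L^1(\mu_1+\mu_2)$ of functions in $\mathcal C$. Hence
\[
\mu_1(A)\le\Phi(z+s),\qquad\text{where }z:=\Phi^{-1}(\mu_2(A))\in[-\infty,\infty].
\]
In particular $\mu_1$ has a density $\rho$ with respect to $\mu_2$. Let $Z$ be standard normal and put $Y=e^{sZ-s^2/2}$. For $c>0$, the choice $A=\{\rho>c\}$ gives
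\[
\int(\rho-c)_+\,d\mu_2=\mu_1(A)-c\mu_2(A)\le\Phi(z+s)-c\,\Phi(z)=\mathbb E\big[(Y-c)\mathbf 1_{\{Z>-z\}}\big]\le\mathbb E(Y-c)_+ .
\]
For $q>1$, multiply by $q(q-1)c^{q-2}$ and integrate over $c>0$. This yields $\int\rho^q\,d\mu_2\le\mathbb EY^q=e^{q(q-1)s^2/2}$, as claimed. Jensen's inequality gives $\KL\le\mathcal R_q$, and letting $q\downarrow1$ settles the case $q=1$.
\end{proof}

\section{Reverse transportation inequalities}\label{sec:main}

With the constants \eqref{eq:constants}, define
\begin{equation}\label{eq:K}
K(T):=\min\Big\{\frac{C_1\lambda}{e^{2\lambda T}-1},\ \frac{L}{1-e^{-2LT}}\Big\}.
\end{equation}

\subsection{The inequality under KL divergence}

\begin{theorem}\label{thm:KL}
Let Assumption \ref{ass} hold. For all $T>0$ and $x,x'\in\mathbb R^d$,
\begin{equation}\label{eq:KL}
\KL(\delta_xP_T\,\Vert\,\delta_{x'}P_T)\le\frac12K(T)\,|x-x'|^2\le\frac{2C_1^3\nu}{e^{2\nu T}-1}\,|x-x'|\,\big(|x-x'|\vee(R+1)\big).
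\end{equation}
\end{theorem}

The last expression is the bound of \cite[Theorem 3.1]{LW}.

\begin{proof}
Apply Proposition \ref{prop} with both pairs in \eqref{eq:pairs}, recalling that $f(r)\le\sqrt{C_1}\,r$ for the first. It shows that $\mu_1=\delta_xP_T$ and $\mu_2=\delta_{x'}P_T$ satisfy the hypothesis of Lemma \ref{lem:gauss} with $s=\sqrt{K(T)}\,|x-x'|$. The case $q=1$ of the lemma is the first inequality. The second holds because $C_1\ge1$, $\lambda\ge\nu$, and $z\mapsto z/(e^{2zT}-1)$ is decreasing.
\end{proof}

\begin{remark}[Dependence on the initial distance]
As in \cite{LW}, the Lyapunov function is concave, and hence of first order at the origin. There it bounds the divergence itself. Here it bounds the Gaussian shift $s$, which is squared afterwards. This is why the quadratic dependence needs no Wasserstein-$2$ contraction.
\end{remark}

\subsection{The inequality under R\'enyi divergence}

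\begin{theorem}\label{thm:renyi}
Let Assumption \ref{ass} hold. For all $q>1$, $T>0$ and $x,x'\in\mathbb R^d$,
\begin{equation}\label{eq:renyi}
\mathcal R_q(\delta_xP_T\,\Vert\,\delta_{x'}P_T)\le\frac q2\,K(T)\,|x-x'|^2 .
\end{equation}
\end{theorem}

\begin{proof}
Use Lemma \ref{lem:gauss} with the same $\mu_1$, $\mu_2$ and $s$ as in the previous proof.
\end{proof}

Appendix \ref{app} shows that \eqref{eq:renyi} implies \cite[Theorem 3.2]{LW} for every value of the free parameters in that theorem.

\begin{remark}[The Gaussian case]
For $U(x)=m|x|^2/2$, every $R>0$ is admissible. As $R\to0$, the bound becomes $\frac{qm}{2(e^{2mT}-1)}|x-x'|^2$, which is the exact divergence for the Ornstein--Uhlenbeck process. We do not claim that the rate $\lambda$ is optimal when $R>0$.
\end{remark}

\subsection{Uniform-in-time Harnack inequalities}

The standard duality gives the corresponding sharpening of \cite[Theorem 3.3]{LW}.

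\begin{theorem}
Let Assumption \ref{ass} hold, and let $\varphi$ be bounded and measurable with $\inf\varphi>0$. For all $T>0$, $x,x'\in\mathbb R^d$ and $q>1$, with $q'=q/(q-1)$,
\begin{align*}
P_T\log\varphi(x)&\le\log P_T\varphi(x')+\tfrac12K(T)|x-x'|^2,\\
P_T\varphi(x)&\le\exp\Big(\tfrac{q-1}2K(T)|x-x'|^2\Big)\big(P_T(\varphi^{q'})(x')\big)^{1/q'} .
\end{align*}
\end{theorem}

\begin{proof}
Take $\mu_1,\mu_2$ as above and $\rho=d\mu_1/d\mu_2$. Jensen's inequality gives $\int\log(\varphi/\rho)\,d\mu_1\le\log\int\varphi\,d\mu_2$, and H\"older's inequality gives $\int\varphi\,d\mu_1\le\|\rho\|_{L^q(\mu_2)}\|\varphi\|_{L^{q'}(\mu_2)}$. Now apply \eqref{eq:KL} and \eqref{eq:renyi}.
\end{proof}

\section{Conclusion and Outlook}\label{sec:conclusion}

The proof reduces the reverse transportation inequalities to the equation $h'=-\alpha h-h^3$. The cubic term comes from the Gaussian quantile and produces the short-time smoothing. The linear term comes from the Lyapunov function and produces the long-time decay.

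\paragraph{Extension to non-gradient drifts.}
The potential $U$ served only to show that $b$ is continuous. All the results therefore hold for any continuous vector field satisfying \eqref{eq:kappa}.

\paragraph{Extension to degenerate noise.}
Our estimate of the diffusion term needs noise in the direction $x-y$, so it does not apply as it stands to the underdamped equation. Maximum principle methods for hypocoercive equations are developed in \cite{PR}. We do not know whether they can be combined with the quantile transform to make the bound of \cite{HN} quadratic.

\appendix

\section{Comparison with the R\'enyi bound of Lu and Wang}\label{app}

Fix $q>1$, $a\in\mathbb R$ and $\delta\in(0,1)$. Put $r=|x-x'|$, $D=r\vee(R+1)$, $S=(1-\delta)T$, $c_q=(q-1)(2q-1)/2$, and
\[
\theta:=\frac{C_1re^{-2\nu\delta T}}{D},\qquad
J:=\frac{\int_0^Se^{(2a+1)Lt}\,dt}{\big(\int_0^Se^{(a-\frac12)Lt}\,dt\big)^2}
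=\frac{(a-\frac12)^2L\,\big(e^{(2a+1)LS}-1\big)}{(2a+1)\big(e^{(a-\frac12)LS}-1\big)^2},
\]
where the last expression is extended by continuity to $a=\pm\frac12$. In this notation, \cite[Theorem 3.2]{LW} states that
\begin{equation}\label{eq:LW}
\mathcal R_q(\delta_xP_T\,\Vert\,\delta_{x'}P_T)\le\frac1{2(q-1)}\log\Big[1+\theta\big(e^{4c_qD^2J}-1\big)\Big].
\end{equation}

We deduce this from \eqref{eq:renyi}. By the Cauchy--Schwarz inequality, $J\ge\big(\int_0^Se^{-2Lt}\,dt\big)^{-1}\ge1/S$. Also, $e^{2\lambda T}-1\ge e^{2\lambda\delta T}(e^{2\lambda S}-1)\ge2\lambda S\,e^{2\nu\delta T}$. Therefore
\[
\frac L{1-e^{-2LT}}\le\frac J2,\qquad\frac{C_1\lambda}{e^{2\lambda T}-1}\le C_1e^{-2\nu\delta T}\,\frac J2 .
\]
Since $r\le D$, it follows that
\[
\frac q2K(T)\,r^2\le\frac q4\,(\theta\wedge1)\,D^2J\le\frac{(\theta\wedge1)\,4c_qD^2J}{2(q-1)} .
\]
Convexity of the exponential gives $(\theta\wedge1)\,y\le\log[1+\theta(e^y-1)]$ for $y\ge0$. Taking $y=4c_qD^2J$ proves \eqref{eq:LW}.

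The same theorem records two asymptotic bounds, up to constants. They are $qD^2/T$ as $T\to0$, and $r\,\frac{e^{C_Lc_qD^2}-1}{(q-1)D}\,e^{-2\nu T}$ as $T\to\infty$, where $C_L>0$ depends only on $L$. The first follows from \eqref{eq:renyi} because $K(T)\sim1/(2T)$ as $T\to0$. The second follows because $K(T)=o(e^{-2\nu T})$ as $T\to\infty$ and $\frac{e^{C_Lc_qD^2}-1}{(q-1)D}\ge\frac12C_L\,qr$.

\end{document}
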